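\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Env}{Env}
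\DeclareMathOperator{\Sing}{Sing}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fact}{\mathrm{fact}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\cone}{\mathsf{c}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Stk}{\mathsf{Stk}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Broken}{\mathsf{Broken}}
\newcommand{\Mark}{\mathsf{Mark}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}

\begin{document}

\title{$\EE_n$-algebras and broken affine spaces}
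\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lurie and Tanaka identified nonunital $A_\infty$-algebras in a compactly generated closed monoidal $\infty$-category with factorizable sheaves on the moduli stack of broken lines. For every $n\geq 1$ we construct a stack, equivalent to theirs when $n=1$, whose factorizable sheaves are nonunital $\EE_n$-algebras. Omitting one axiom yields unital $\EE_n$-algebras. The coefficients may lie in any presentable $\EE_n$-monoidal $\infty$-category whose tensor product preserves filtered colimits, and we show by example that this last hypothesis cannot be dropped. For symmetric monoidal coefficients one can use instead an elementary stack of groupoids, whose definition does not mention little disks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $n\geq 1$. Put $V=\RR^n$, and let $V^+=V\cup\{\infty\}$ be its one-point compactification. This paper is about the following objects.

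\begin{definition}\label{def.family}
Let $S$ be a topological space. An \emph{$S$-family of affine spaces} is a continuous map $L\to S$, together with a continuous fiber-preserving action of $V$ on $L$, such that:
\begin{itemize}
\item[$(a)$] Each fiber $L_s$ has finitely many orbits. Each point of $L$ lies on a local section $x:U\to L$ for which the map $U\times V\to L$, $(s,v)\mapsto x(s)+v$, is an open embedding.
\item[$(b)$] The function $d:L\times_SL\to V^+$ is continuous, where $d(x,x+v)=v$, and $d(x,y)=\infty$ if $x$ and $y$ lie in different orbits.
\end{itemize}
The family is \emph{of finite type} if, in addition:
\begin{itemize}
\item[$(c)$] Locally on $S$, the space $L$ is the union of the orbits of a finite nonempty collection of sections.
\end{itemize}
\end{definition}

Each fiber is a finite disjoint union of copies of $V$. The number of copies can jump in two ways.

\begin{example}\label{ex.break}
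Take $S=V^+$, and glue two copies of $S\times V$ along $V\times V$ by the map $(s,v)\mapsto(s,v+s)$. The result is a family of finite type. Its fiber over $s\in V$ is connected, and breaks into two pieces at $s=\infty$.
\end{example}

\begin{example}\label{ex.birth}
The projection $(0,1]\times V\to[0,1]$ satisfies $(a)$ and $(b)$, but not $(c)$. Its fiber over $0$ is empty.
\end{example}

Let $\Flat_V$ be the stack of families of finite type, and $\Flat^{\un}_V$ the stack of all families. Disjoint union makes the first a commutative semigroup and the second a commutative monoid.

In \cite{LT}, Lurie and Tanaka study the stack $\Broken$ of \emph{broken lines}: compact intervals with a directed action of $\RR$ having finitely many fixed points. Deleting the fixed points from a family of broken lines leaves an object of $\Flat_{\RR}$, together with an ordering of the components of each fiber. Such an ordering amounts to an oriented embedding of the fiber in $\RR$, up to isotopy. In \S\ref{sec.stack} we define, for every $n$, stacks $\Broken_V$ and $\Broken_V^{\un}$ of families equipped with a \emph{formal embedding} in $V$. They carry actions of the nonunital and unital little $n$-disks operads, respectively.

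\begin{theorem}\label{thm.A}
Deleting fixed points gives an equivalence of semigroup stacks $\Broken\simeq\Broken_{\RR}$.
\end{theorem}

Sheaves on these stacks have a simple description. Let $\cE$ be the $\infty$-category of finite disjoint unions of $n$-dimensional balls, with embeddings given on each ball by a dilation and a translation. In the nonunital case we allow only nonempty unions, and only embeddings which are surjective on components. Let $\mathbf B\in\cE$ be the unit ball.

\begin{theorem}\label{thm.B}
For every presentable $\infty$-category $\cC$ there are equivalences
\[
\Shv_{\cC}(\Flat_V)\simeq\Fun(\cE,\cC),\qquad \Shv_{\cC}(\Broken_V)\simeq\Fun(\cE_{/\mathbf B},\cC),
\]
where $\cE$ is taken in its nonunital form. With the unital form, the same holds for $\Flat^{\un}_V$ and $\Broken^{\un}_V$.
\end{theorem}

A \emph{factorizable} sheaf is a sheaf $\sF$ with coherent equivalences $\sF(L)\otimes\sF(L')\simeq\sF(L\amalg L')$; see Definition \ref{def.fact}, which on $\Broken$ is the definition of \cite{LT}. Here is the main result.

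\begin{theorem}\label{thm.C}
Let $\cC$ be a presentable $\EE_n$-monoidal $\infty$-category whose tensor product preserves filtered colimits in each variable. Then $\sF\mapsto\sF(V)$ lifts to equivalences
\[
\Shv^{\fact}_{\cC}(\Broken_V)\simeq\Alg^{\mathrm{nu}}_{\EE_n}(\cC),\qquad
\Shv^{\fact}_{\cC}(\Broken^{\un}_V)\simeq\Alg_{\EE_n}(\cC).
\]
If $\cC$ is symmetric monoidal, it also lifts to equivalences
\[
\Shv^{\fact}_{\cC}(\Flat_V)\simeq\Alg^{\mathrm{nu}}_{\EE_n}(\cC),\qquad
\Shv^{\fact}_{\cC}(\Flat^{\un}_V)\simeq\Alg_{\EE_n}(\cC).
\]
\end{theorem}

The main theorem of Lurie and Tanaka \cite[Theorem 1.0.6]{LT} is the first of these four equivalences in the case where $n=1$, $\cC$ is compactly generated, and the tensor product preserves all small colimits in each variable. Theorem \ref{thm.C} is therefore stronger even on their stack. For example, it applies to Banach spaces and contractions, a category which is not compactly generated, and to the composition product of symmetric sequences, which does not preserve coproducts in both variables.

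One would like to assume nothing at all about the tensor product. That statement is false.

\begin{theorem}\label{thm.D}
There is a compactly generated category $\cC$, with a symmetric monoidal structure preserving $\aleph_1$-filtered colimits in each variable, for which all four conclusions of Theorem \ref{thm.C} fail for every $n$.
\end{theorem}

\begin{remark}
Let $\sF$ be a factorizable sheaf on $\Flat_V^{\un}$ and put $A=\sF(V)$. Example \ref{ex.break} gives a sheaf on the sphere $V^+$ which is constant with value $A$ on $V$ and has stalk $A\otimes A$ at $\infty$. Its gluing datum is an $S^{n-1}$-family of maps $A\otimes A\to A$. These are the binary operations of the $\EE_n$-algebra $A$. Example \ref{ex.birth} gives the unit in the same way.
\end{remark}

\begin{remark}[Earlier Work]
Tanaka \cite{T} proved cyclic and paracyclic analogues of the classification of sheaves on $\Broken$. Exodromy has since been extended to stratified stacks \cite{J,HPT2}, and to compactly assembled or, for conically stratified spaces, stable presentable coefficients \cite{PT,HPT2}. These results do not concern factorization. Lurie describes nonunital $\EE_n$-algebras in a symmetric monoidal $\infty$-category by constructible factorizable cosheaves on the Ran space \cite[Theorem 5.5.4.10]{HA}. There points collide, whereas here they separate, and no constructibility condition is imposed.

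We take from \cite{LT} the formalism of lax sheaves and the plan of \S\ref{sec.bigproof}: pass to Day convolution, and compare mapping spaces one variable at a time using homotopy invariance. In place of their explicit presentation and the exodromy theorem we use the cone construction of \S\ref{sec.cones}. Other borrowed ideas are credited where they occur.
\end{remark}

\begin{notation}
We write $\cS$ for the $\infty$-category of Kan complexes and $\PSh(\cK)=\Fun(\cK^{\op},\cS)$. A \emph{stack} is an $\cS$-valued sheaf on $\Top$ for the open covers. Stacks form an $\infty$-category $\Stk$, and $\Pt(Y)\to\Top$ is the right fibration classified by a stack $Y$. A \emph{point} of $Y$ is an object of $Y(\ast)$. We identify $K\in\cS$ with the corresponding constant stack, so that $\Map_{\Stk}(Z,K)=\Gamma(Z;K)$ is the space of sections of a constant sheaf on $Z$. For a manifold $Z$ it is naturally equivalent to $\Map(\Sing Z,K)$ \cite[\S A.4]{HA}. Constructions on large $\infty$-categories are made in a larger universe.
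\end{notation}

\section{Families of Affine Spaces}

In this section we construct the stacks of the introduction and prove Theorem \ref{thm.A}. We treat two cases together. In the \emph{nonunital case}, families are of finite type, index sets are nonempty, operads and monoidal structures have no nullary operations, and a map of spaces is \emph{admissible} if it is surjective on components. In the \emph{unital case} there are no such restrictions, and every map is admissible. We write $\Flat$ for $\Flat_V$ or $\Flat_V^{\un}$ accordingly.

\subsection{Local Coordinates}

We say that sections $(x_i)_{i\in I}$ \emph{generate} a family $L$ if their orbits cover $L$. For a finite set $I$, let $R_I$ be the set of matrices $\alpha\in(V^+)^{I\times I}$ such that $\alpha_{ii}=0$, $\alpha_{ji}=-\alpha_{ij}$, and $\alpha_{ik}=\alpha_{ij}+\alpha_{jk}$ whenever $\alpha_{ij}$ and $\alpha_{jk}$ are finite. It is a compact metrizable space. The function
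\[
m:R_I\to[0,\infty],\qquad m(\alpha)=\min_{i\neq j}|\alpha_{ij}|,
\]
is continuous and takes the value $\infty$ at exactly one point, which we call $\alpha_\infty$.

\begin{lemma}\label{lem.coord}
The formula $\alpha_{ij}=d(x_i,x_j)$ gives an equivalence from the groupoid of $S$-families with generating sections $(x_i)_{i\in I}$ to the set of continuous maps $S\to R_I$.
\end{lemma}

\begin{proof}
Locally, each section differs by a continuous translation from one as in Definition \ref{def.family}$(a)$. So each $x_i$ defines an open embedding $S\times V\to L$. Thus $L$ is glued from copies of $S\times V$ indexed by $I$, by identifying $(s,v)$ in the $j$th copy with $(s,v+\alpha_{ij}(s))$ in the $i$th whenever $\alpha_{ij}(s)$ is finite. Conversely, any continuous $\alpha$ gives gluing data. The glued space satisfies $(b)$ because $d(x_i+v,x_j+w)=\alpha_{ij}+w-v$.
\end{proof}

\begin{remark}\label{rem.generate}
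Suppose $L$ is generated by finitely many sections near $s$. If local sections $x_i$ meet every component of $L_s$, then they generate $L$ near $s$. Indeed, each of the given generators is at finite distance from some $x_i$ at $s$, and hence nearby. It follows that the maps $R_I\to\Flat_V$ cover $\Flat_V$, and that their base changes along a family $L$ are open subsets of fiber powers of $L$. So $\Flat_V$ has a submersive atlas by compact finite-dimensional spaces.
\end{remark}

\begin{remark}
For $n=1$ and $n=2$, the space $R_I$ is the set of real or complex points of the flower space of \cite{IKLPR}, which is the matroid Schubert variety \cite{AB} of the braid arrangement.
\end{remark}

\subsection{Digression: Little Disks}

\begin{notation}
An object of the topological category $\cE$ is a finite collection $B=(B_i)_{i\in I}$ of closed balls of positive radius in $V$. Put $|B|=\coprod_iB_i$. A morphism $B\to B'$ is an admissible embedding $|B|\to|B'|$ of the form $v\mapsto tv+w$, $t>0$, on each ball. Under disjoint union, $\cE$ is the symmetric monoidal envelope of the (unital or nonunital) little $n$-disks operad.

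Let $\cD$ be the ordinary category with the same objects, whose morphisms are those given by $v\mapsto v$ on each ball. Let $\gamma:\cD\to\cE$ be the inclusion, and let $W$ be the class of morphisms of $\cD$ which are bijective on index sets.
\end{notation}

The next statement is a variant of \cite[Theorems 5.4.5.9 and 5.4.5.15]{HA}; see also \cite{CC}. We prove it in the form we need.

\begin{proposition}\label{prop.loc}
The functor $\gamma$ induces an equivalence $\cD[W^{-1}]\simeq\cE$.
\end{proposition}

\begin{proof}
Clearly $\gamma$ inverts $W$. Fix an object $B^0$ with index set $I$, and let $\Pi$ be the poset of $I$-tuples of balls under inclusion. It is filtered, and its morphisms lie in $W$. Put $Q=\varinjlim_{B\in\Pi^{\op}}\Hom_{\cD}(B,-)$. If $A:\cD\to\cS$ inverts $W$, then $\Map(Q,A)\simeq\varprojlim_{\Pi}A\simeq A(B^0)$. We claim that
\[
Q\to\varinjlim_{B\in\Pi^{\op}}\Map_{\cE}(B,-)\simeq\Map_{\cE}(B^0,-)
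\]
is an equivalence. Granting this, $\Map_{\cE}(B^0,-)$ corepresents evaluation at $B^0$ among functors inverting $W$. So $\cD[W^{-1}]\to\cE$ is fully faithful, and it is surjective on objects.

To prove the claim, fix $B'$. Let $Z$ be the space of admissible injections of $I$ into the interior of $|B'|$, and put $B^\circ=\prod_i\operatorname{int}B_i$. As $B^\circ$ is contractible, our map evaluated at $B'$ is the first arrow in
\[
\int^{B\in\Pi}\Hom_{\cD}(B,B')\times B^\circ\to\int^{B\in\Pi}\Map_{\cE}(B,B')\times B^\circ\to Z.
\]
Here the coends are formed in $\cS$, and the second arrow is evaluation. That arrow is an equivalence, since each map $\Map_{\cE}(B,B')\times B^\circ\to Z$ is a weak equivalence and $\Pi$ is weakly contractible. The composite is the map to $Z$ from the homotopy colimit of the open subsets $f(B^\circ)$, indexed by the poset of pairs $(B,f:B\to B')$. By \cite[Theorem A.3.1]{HA}, it is an equivalence provided that for each $z\in Z$ the subposet of pairs with $z\in f(B^\circ)$ is weakly contractible. This subposet is cofiltered.
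\end{proof}

We use Proposition \ref{prop.loc} to regard $\PSh(\cE)$ as a full subcategory of $\PSh(\cD)$.

\begin{construction}
Let $L$ be an $S$-family and let $B=(B_i)_{i\in I}$ be an object of $\cD$. Let $\Conf_B(L)$ be the space of pairs consisting of $s\in S$ and $\sigma\in L_s^I$ for which
\[
|B|\to L_s,\qquad (v\in B_i)\mapsto\sigma_i+v,
\]
is an admissible embedding. It is open in the $I$-fold fiber power of $L$, by Definition \ref{def.family}$(b)$ and Remark \ref{rem.generate}. Restriction of embeddings gives a functor $\Conf_\bullet(L):\cD^{\op}\to\Top_{/S}$.
\end{construction}

\begin{lemma}\label{lem.rep}
Let $S$ be a point, and suppose that $\sigma\in\Conf_{B'}(L)$ induces a bijection $\pi_0|B'|\to\pi_0L$. Then there is an equivalence $\Sing\Conf_\bullet(L)\simeq\Map_{\cE}(-,B')$ in $\PSh(\cD)$ carrying $\sigma$ to the identity.
\end{lemma}

\begin{proof}
Use $\sigma$ to identify $L$ with a union of copies of $V$. Let $Z_B$ be the space of admissible embeddings $|B|\to L$ of the form $v\mapsto tv+w$ on each ball. There are maps $\Conf_B(L)\to Z_B\leftarrow\Map_{\cE}(B,B')$, natural in $B\in\cD$, under which $\sigma$ and the identity have the same image. Evaluation at the centers is a weak equivalence from each of the three spaces to the space of admissible injections $I\to L$. For the last two this is standard. The first is identified with a subspace which is preserved by dilating each component of $L$ by a factor $t\geq1$, and every compact set of injections is carried into that subspace for large $t$.
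\end{proof}

\subsection{The Moduli Stacks}\label{sec.stack}

\begin{notation}\label{not.OM}
From now on, $(\cO,M)$ is one of the following pairs, consisting of an $\infty$-operad $\cO$ and an $\cO$-algebra $M$ in $\PSh(\cE)$ under Day convolution:
\begin{itemize}
\item[$(i)$] $\cO$ is the commutative operad and $M$ is the final presheaf.
\item[$(ii)$] $\cO$ is the little $n$-disks operad and $M=\Map_{\cE}(-,\mathbf B)$.
\end{itemize}
In an $\cO$-monoidal $\infty$-category, $\otimes_\theta$ denotes the operation given by $\theta\in\cO(k)$.
\end{notation}

\begin{definition}
For an $S$-family $L$, put
\[
\Emb(L,M)=\Map_{\Fun(\cD^{\op},\Stk)}(\Conf_\bullet(L),M).
\]
Let $X(S)$ be the space of pairs $\xi=(L,e)$, where $L\in\Flat(S)$ and $e\in\Emb(L,M)$. Then $X$ is a stack, since $\Conf_B(L)$ is the colimit of the spaces $\Conf_B(L|_U)$ over any covering sieve of $S$.

In case $(i)$, we have $X=\Flat$. In case $(ii)$, we call $e$ a \emph{formal embedding} of $L$ in $V$, and we denote $X$ by $\Broken_V$ in the nonunital case and by $\Broken_V^{\un}$ in the unital case.
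\end{definition}

Thus a formal embedding assigns to each configuration of balls in a fiber of $L$ a configuration in $V$, coherently up to homotopy. Replacing embeddings by maps of presheaves on disks is an idea from embedding calculus \cite{BW}.

\begin{example}\label{ex.points}
In the situation of Lemma \ref{lem.rep}, evaluation at $\sigma$ gives $\Emb(L,M)\simeq M(B')$. So a formal embedding of $J\times V$ is, up to homotopy, a configuration of points of $V$ indexed by $J$. In particular, $\Broken_V$ is a higher stack when $n\geq3$.
\end{example}

\begin{construction}[Disjoint Union]\label{con.monoidal}
Give $\cH(S)=\Fun(\cD^{\op},\Stk_{/S})$ the Day convolution product. Explicitly,
\[
(H'\circledast H'')(B)=\coprod_{I=I'\amalg I''}H'(B|_{I'})\times_SH''(B|_{I''}).
\]
Sorting balls gives isomorphisms of diagrams of topological spaces
\[
\Conf_\bullet(L'\amalg L'')\cong\Conf_\bullet(L')\circledast\Conf_\bullet(L'').
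\]
So $\Conf_\bullet:\Flat(S)\to\cH(S)$ is symmetric monoidal, naturally in $S$.

The inclusion $\PSh(\cE)\subseteq\PSh(\cD)$ is right adjoint to a symmetric monoidal functor, so it preserves $\cO$-algebras. Hence $S\times M$ is an $\cO$-algebra in $\cH(S)$. The slice over an $\cO$-algebra is $\cO$-monoidal \cite[\S2.2.2]{HA}. Therefore
\[
X(S)=\Flat(S)\times_{\cH(S)}\cH(S)_{/S\times M}
\]
is an $\cO$-algebra in $\cS$, naturally in $S$.

Products of spaces are coproducts in $\Top^{\op}$. So a functor from $\Top^{\op}$ to $\cO$-monoidal $\infty$-categories is lax $\cO$-monoidal, and the total space of the associated coCartesian fibration is $\cO$-monoidal, with
\[
\otimes_\theta\big((S_i,a_i)_i\big)=\Big(\prod_iS_i,\ \otimes_\theta(\mathrm{pr}_i^*a_i)_i\Big).
\]
Applying this to $X(S)\to\cH(S)_{/S\times M}$ gives an $\cO$-monoidal functor, which we denote by
\[
\cP=\Pt(X)^{\op}\longrightarrow\cT.
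\]
\end{construction}

\subsection{The Proof of Theorem \ref{thm.A}}

Let $n=1$, and work in the nonunital case $(ii)$. Then $M(B)$ is equivalent to the set of linear orders on $I$. A formal embedding is thus a natural collection of locally constant functions $e_B$ from $\Conf_B(L)$ to that set, and is determined by its restrictions to the fibers. By Example \ref{ex.points}, its restriction to $L_s$ amounts to a linear order on $\pi_0L_s$. This makes $L_s$ an ordered set, and $e_B(\sigma)$ is the order in which the intervals $\sigma_i+B_i$ occur.

Given an order on each $\pi_0L_s$, refine $d$ to a function $d^\pm:L\times_SL\to[-\infty,\infty]$ by requiring that $d^\pm(x,y)>0$ exactly when $x<y$. If $d^\pm$ is continuous, the functions $e_B$ are locally constant. Conversely, suppose that they are locally constant, and choose one local section $x_i$ through each component of $L_s$. Near $s$ these define a section of $\Conf_B(L)$, where $B$ consists of unit balls, so their order is locally constant. Together with Definition \ref{def.family}$(b)$ and the formula $d^\pm(x_i+v,x_j+w)=d^\pm(x_i,x_j)+w-v$, this shows that $d^\pm$ is continuous. So $\Broken_{\RR}$ is the stack of fiberwise ordered families of finite type for which $d^\pm$ is continuous.

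The non-fixed locus of a family of broken lines is such a family, with $d^\pm$ the translation distance. Indeed, $(a)$, the continuity of $d^\pm$, and $(c)$ follow from Lemma 3.7.1, Proposition 2.4.4 and Proposition 2.5.3 of \cite{LT}, respectively. We obtain a map $\Broken\to\Broken_{\RR}$. It carries concatenation to ordered disjoint union, compatibly with the associativity constraints.

For a finite nonempty linearly ordered set $I$, an \emph{$I$-section} is a generating collection $(x_i)_{i\in I}$ with $d^\pm(x_i,x_j)>-\infty$ for $i\leq j$. This notion makes sense in both stacks and depends only on the non-fixed locus. By \cite[Theorem 3.1.6]{LT}, families of broken lines with an $I$-section are classified, through $\alpha_{ij}=d^\pm(x_i,x_j)$, by the space of arrays $(\alpha_{ij}\in(-\infty,\infty])_{i\leq j}$ satisfying $\alpha_{ii}=0$ and $\alpha_{ij}+\alpha_{jk}=\alpha_{ik}$. The gluing argument of Lemma \ref{lem.coord} gives the same classification in $\Broken_{\RR}$. Every object of $\Broken_{\RR}$ locally has an $I$-section, namely the sections $x_i$ chosen above. So our map becomes an equivalence after base change to a cover of its target, and is therefore an equivalence. \qed

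\section{Sheaves with Presentable Coefficients}

Here we adapt the sheaf theory of \cite[\S4.2]{LT} to an arbitrary presentable $\infty$-category $\cC$.

\subsection{Sheaves and Lax Sheaves}

On a topological space, $\cC$-valued presheaves admit a sheafification, which we denote by $a$. For a continuous map $f$, the pullback of sheaves is $f^*=af^{-1}$, where $(f^{-1}F)(U')$ is the filtered colimit of the objects $F(U)$ over open sets $U\supseteq f(U')$. On the one-point space, $a$ does not change global sections. So pullback to a point is the usual stalk.

\begin{definition}
Let $Y$ be a stack and let $\sF:\Pt(Y)^{\op}\to\cC$ be a functor. Each $\xi\in Y(S)$ gives a presheaf $\sF_\xi(U)=\sF(\xi|_U)$ on $S$. We call $\sF$ a \emph{lax sheaf} if every $\sF_\xi$ is a sheaf. We call it a \emph{sheaf} if, in addition, $f^*\sF_\xi\to\sF_{f^*\xi}$ is an equivalence for every $f:S'\to S$. Sheaves form an $\infty$-category $\Shv_{\cC}(Y)$.
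\end{definition}

\begin{warning}
The second condition is printed in \cite[Definition 4.2.9]{LT} with the adjoint map $\sF_\xi\to f_*\sF_{f^*\xi}$. The condition above is the one used in the arguments of that paper.
\end{warning}

A functor $\sF:\Pt(Y)^{\op}\to\cC$ is the same as a system of presheaves $\sF_\xi$ with coherent maps $\sF_\xi\to f_*\sF_{f^*\xi}$ which identify $\sF_{\xi|_U}$ with $\sF_\xi|_U$ for open $U$. Now $f_*$ preserves sheaves, and $a$ commutes with restriction to open sets. Hence the sheaves $a\sF_\xi$ form a lax sheaf $a\sF$, which is universal among lax sheaves receiving a map from $\sF$. In particular, small colimits of lax sheaves are computed on each space separately, and $\Shv_{\cC}(Y)$ is closed under them.

\subsection{Change of Coefficients}

\begin{proposition}\label{prop.coeff}
Let $\Phi:\cC\to\cC'$ be a functor between presentable $\infty$-categories which preserves filtered colimits. If $\sF$ is a sheaf on a stack $Y$, then so is $a(\Phi\sF)$.
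\end{proposition}

Call a map of presheaves a \emph{local equivalence} if $a$ inverts it. We need the following adaptation of the plus construction of \cite[\S6.2.2]{HTT}.

\begin{lemma}\label{lem.plus}
For $\Phi$ as above and any $\cC$-valued presheaf $F$ on a space $S$, the map $\Phi F\to\Phi aF$ is a local equivalence.
\end{lemma}

\begin{proof}
Consider the poset of downward closed collections $\Sigma$ of open subsets of $S$. Let $\nu(\Sigma)$ be the union of $\Sigma$, and let $\iota(U)$ be the collection of all open subsets of $U$, so that $\nu\iota=\id$. Using Kan extensions of presheaves, define $F^+=\nu_!\iota_*F$. Explicitly,
\[
(\iota_*F)(\Sigma)=\varprojlim_{U'\in\Sigma}F(U'),\qquad F^+(U)=\varinjlim_{\nu(\Sigma)\supseteq U}(\iota_*F)(\Sigma).
\]
The colimit is filtered, because $\nu$ preserves finite intersections. The term $\Sigma=\iota(U)$ gives a map $F\to F^+$. A presheaf $G$ is a sheaf exactly when $\nu^*G\to\iota_*G$ is an equivalence. For a $\cC'$-valued sheaf $G$ we therefore have
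\[
\Map(\Phi F^+,G)\simeq\Map(\Phi\iota_*F,\nu^*G)\simeq\Map(\iota^*\Phi\iota_*F,G)\simeq\Map(\Phi F,G).
\]
So $\Phi F\to\Phi F^+$ is a local equivalence.

Choose an uncountable regular cardinal $\kappa$, larger than the number of open sets of $S$, such that $\cC$ is $\kappa$-compactly generated. Define $F_0=F$ and $F_{\beta+1}=F_\beta^+$, taking colimits at limit ordinals. Then $\Phi F\to\Phi F_\kappa$ is a local equivalence, and so is $F\to F_\kappa$ (take $\Phi=\id$). It remains to show that $F_\kappa$ is a sheaf.

Fix $\Sigma$ with union $U$. Over $U$, the map $F_\beta\to F_{\beta+1}$ factors through the presheaf $U'\mapsto(\iota_*F_\beta)(\Sigma\cap\iota(U'))$, which satisfies descent for $\Sigma$. So in the sequence of arrows $F_\beta(U)\to(\iota_*F_\beta)(\Sigma)$, each successor map factors through an arrow which is an equivalence. Apply $\Map(C,-)$ for a $\kappa$-compact $C\in\cC$. The colimit over $\beta<\kappa$ of the resulting maps of spaces is an equivalence, because each lifting problem against $\partial\Delta^r\to\Delta^r$ is solved at the next stage. As $\kappa$-filtered colimits in $\cS$ commute with $\kappa$-small limits, this colimit is $\Map(C,-)$ applied to $F_\kappa(U)\to(\iota_*F_\kappa)(\Sigma)$.
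\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.coeff}]
The map $f^{-1}\sF_\xi\to\sF_{f^*\xi}$ is a sheafification, and $\Phi$ commutes with $f^{-1}$. By Lemma \ref{lem.plus}, $f^{-1}\Phi\sF_\xi\to\Phi\sF_{f^*\xi}$ is a local equivalence.
\end{proof}

For example, given $h\in\Shv_{\cS}(Y)$ and $C\in\cC$, tensoring with $C$ and sheafifying gives a sheaf $h\otimes C\in\Shv_{\cC}(Y)$.

\subsection{Homotopy Invariance}

A lax sheaf $\sG$ is \emph{homotopy invariant} if $\sG(\xi)\to\sG(\xi\times\RR)$ is always an equivalence, where $\xi\times\RR$ is the pullback of $\xi$ along $S\times\RR\to S$. The functor $Z\mapsto\sG(\xi\times Z)$ then takes homotopic maps to homotopic maps, so we may replace $\RR$ by any nonempty convex set.

Every sheaf is homotopy invariant (compare \cite{HPT1}). Indeed, since $\RR$ is locally compact, $\Shv_{\cC}(S\times\RR)\simeq\Shv_{\cS}(\RR)\otimes\Shv_{\cC}(S)$. The constant sheaf functor $\cS\to\Shv_{\cS}(\RR)$ preserves colimits, is fully faithful, and has a left adjoint. It therefore remains fully faithful after tensoring with $\Shv_{\cC}(S)$.

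\begin{definition}
Let $Z$ be an $\cS$-valued lax sheaf on a stack $Y$. A \emph{shape} of $Z$ is a map $Z\to h$ to a sheaf $h$ such that $\Map(h,\sG)\to\Map(Z,\sG)$ is an equivalence for every homotopy invariant lax sheaf $\sG$.
\end{definition}

Shapes are unique and functorial where they exist. They are a form of the relative shape studied in \cite[\S3]{V}. If $Y$ is a space $S$, then $\cS$-valued lax sheaves are objects of $\Stk_{/S}$, and $\Shv_{\cS}(S)\subseteq\Stk_{/S}$ is closed under finite limits.

\begin{lemma}\label{lem.shape}
\begin{itemize}
\item[$(1)$] Shapes over a space $S$ are preserved by small colimits and by pullback along any $f:S'\to S$.
\item[$(2)$] Let $Z$ be an open subset of a finite fiber power of an $S$-family. Then $Z$ has a shape $h$, and $Z\times_hh'\to h'$ is a shape for every map of sheaves $h'\to h$. If $S$ is a point, then $h\simeq\Sing Z$, naturally in $Z$.
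\item[$(3)$] Let $Z$ be a lax sheaf on a stack $Y$ whose pullback to every space has a shape. Then these assemble to a shape of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
In $(1)$, the statement about colimits is immediate. Pullback preserves sheaves, and its right adjoint $\sG\mapsto\sG(-\times_SS')$ preserves homotopy invariance.

For $(2)$, note that $K\times\RR^r\to K$ is a shape for every sheaf $K$ on $S$. This holds by definition for open subsets of $S$, and these generate all sheaves under colimits. So the first two assertions hold for the spaces $U\times\RR^r$, with $U\subseteq S$ open. They are stable under colimits in $Z$, since colimits of stacks are universal. They therefore hold for open subsets of $U\times\RR^r$: products of open sets with open boxes form a basis closed under finite intersections. A general $Z$ is the colimit of the \v Cech nerve of a cover by such subsets. The last assertion follows from $\Gamma(Z;K)\simeq\Map(\Sing Z,K)$.

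For $(3)$, the $\infty$-category of lax sheaves on $Y$ is the limit of the $\infty$-categories $\Stk_{/S}$ over $\Pt(Y)^{\op}$. By $(1)$ and uniqueness, the shapes define a morphism in this limit. The universal property passes to the limit.
\end{proof}

\section{Sheaves on the Moduli Stacks}

The aim of this section is to prove Theorem \ref{thm.B}. We show that $X$ is locally built from cones, and that the sections of a sheaf over a cone are its stalk at the vertex.

\subsection{Markings}

Let $\cD_M\to\cD$ and $\cE_M\to\cE$ be the right fibrations classified by $M$. Their objects are pairs $b=(B,\mu)$ with $\mu\in M(B)$. Both are $\cO$-monoidal, being obtained by slicing over $M$, and $\gamma$ induces an $\cO$-monoidal functor $\cD_M\to\cE_M$. This functor is the localization at the morphisms lying over $W$, a class we again call $W$. To see this, apply Proposition \ref{prop.loc} and the equivalences $\PSh(\cD_M)\simeq\PSh(\cD)_{/M}$ and $\PSh(\cE_M)\simeq\PSh(\cE)_{/M}$.

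\begin{construction}
The Yoneda embedding gives an $\cO$-monoidal functor $\cD_M\to\cH(\ast)_{/M}\to\cT$, with $\cT$ as in Construction \ref{con.monoidal}. Form the $\cO$-monoidal $\infty$-category
\[
\Mark=\cD_M\times_{\cT}\Fun(\Delta^1,\cT)\times_{\cT}\cP
\]
of morphisms $b\to\xi$ in $\cT$. It has $\cO$-monoidal projections $q:\Mark\to\cD_M$ and $p:\Mark\to\cP$.

Put $Y_b(\xi)=\Map_{\cT}(b,\xi)$. An element of this space is a \emph{$b$-marking} of $\xi=(L,e)$. It consists of a section $\sigma$ of $\Conf_B(L)\to S$ and a path from $e(\sigma)$ to $\mu$ in $\Gamma(S;M(B))$. We regard $Y_b$ both as a lax sheaf on $X$ and as a stack over $X$. The functor $q$ is a Cartesian fibration, with fibers $\Pt(Y_b)^{\op}$.
\end{construction}

Fix $b=(B,\mu)$. Let $\cJ_B$ be the ordinary category of triples $(S,L,\sigma)$ as above, with pullback squares preserving $\sigma$ as morphisms. Then $\Pt(Y_b)\to\cJ_B$ is the right fibration classified by
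\[
\Ext(L,\sigma)=\Emb(L,M)\times_{\Gamma(S;M(B))}\{\mu\}.
\]

\begin{lemma}\label{lem.ext}
\begin{itemize}
\item[$(1)$] Let $Z\subseteq S$ be closed, and suppose that $\sigma$ induces a bijection $I\to\pi_0L_s$ for each $s\in Z$. Then restriction to $S\setminus Z$ induces an equivalence on $\Ext$.
\item[$(2)$] Let $J$ be a nonempty interval. Then $\Emb(L,M)\to\Emb(L\times J,M)$ is an equivalence. For any section $\sigma'$ of $\Conf_B(L\times J)$, restriction along any section of $S\times J\to S$ is an equivalence on $\Ext(L\times J,\sigma')$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion $(2)$ follows from the homotopy invariance of constant stacks.

For $(1)$, let $h_L:\cD^{\op}\to\Shv_{\cS}(S)$ be the shape of $\Conf_\bullet(L)$. Let $N$ and $y$ be the diagrams of constant sheaves given by $M$ and $\Hom_{\cD}(-,B)$. The section $\sigma$ gives a map $y\to h_L$, and $\Ext(L,\sigma)$ is a fiber of $\Map(h_L,N)\to\Map(y,N)$.

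Let $i$ and $j$ be the inclusions of $Z$ and its complement. Sheaves of spaces satisfy recollement \cite[\S A.8]{HA}:
\[
N\simeq i_*i^*N\times_{i_*i^*j_*j^*N}j_*j^*N.
\]
So it suffices to show that $\Map(i^*h_L,N')\to\Map(i^*y,N')$ is an equivalence for $N'=i^*N$ and $N'=i^*j_*j^*N$. The section $\sigma$ identifies $L|_Z$ with $Z\times I\times V$. By Lemmas \ref{lem.shape} and \ref{lem.rep}, $i^*h_L$ is the diagram of constant sheaves given by $\Map_{\cE}(-,B)$. Our map is therefore evaluation at the identity,
\[
\Map_{\PSh(\cD)}\big(\Map_{\cE}(-,B),\Gamma(Z;N')\big)\to\Gamma(Z;N'(B)).
\]
Both choices of $N'$ invert $W$, so this is an equivalence by Proposition \ref{prop.loc} and the Yoneda lemma.
\end{proof}

\begin{definition}
A marking is \emph{tight} if $S$ is a point and $\sigma$ induces a bijection $I\to\pi_0L$.
\end{definition}

By Lemma \ref{lem.ext}$(1)$ with $Z=S$, the tight $b$-markings form a contractible space. We write $\xi_b\in\Pt(Y_b)$ for one of them, and also for its image in $\Pt(X)$. Every point of $X$ has a tight marking. The operations $\otimes_\theta$ preserve tight markings, as does precomposition with a morphism in $W$.

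\subsection{Cones}\label{sec.cones}

We want to push the marked balls infinitely far apart. Dilating each component will not do this continuously when components break, so we use a truncated dilation.

\begin{lemma}\label{lem.dilate}
Let $I$ be a finite set and let $r>0$. There is a continuous map $\delta:R_I\times[1,\infty)\to V^I$ with the following properties, where $\alpha^\lambda_{ij}=\alpha_{ij}+\delta_j(\alpha,\lambda)-\delta_i(\alpha,\lambda)$:
\begin{itemize}
\item[$(1)$] $\delta(\alpha,\lambda)=0$ if $\lambda=1$ or $m(\alpha)\geq2\lambda r$.
\item[$(2)$] $\langle\alpha^\lambda_{ij},\alpha_{ij}\rangle\geq\lambda\,|\alpha_{ij}|\min(|\alpha_{ij}|,r)$ whenever $\alpha_{ij}$ is finite.
\end{itemize}
In particular, $|\alpha_{ij}^\lambda|\geq\lambda\min(|\alpha_{ij}|,r)$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Both conditions are convex in $\delta$. Using a partition of unity, it suffices to construct $\delta$ near a given $(\alpha_0,\lambda_0)$. If $m(\alpha_0)>\lambda_0r$, take $\delta=0$ on the open set where $m(\alpha)>\lambda r$.

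Otherwise, partition $I$ into classes at finite $\alpha_0$-distance. Choose a representative of each class, and let $\bar\imath$ be the representative of the class of $i$. Put $\delta_i=(\lambda-1)\alpha_{\bar\imath i}$. On a small neighborhood we have $m(\alpha)<2\lambda r$, the $|\delta_i|$ are bounded by a constant $K$, and $|\alpha_{ij}|>\lambda r+2K$ for $i,j$ in different classes. Then $(1)$ holds. Within a class, $\alpha^\lambda_{ij}=\lambda\alpha_{ij}$. For $i,j$ in different classes with $\alpha_{ij}$ finite,
\[
\langle\alpha^\lambda_{ij},\alpha_{ij}\rangle\geq|\alpha_{ij}|\,(|\alpha_{ij}|-2K)\geq\lambda r|\alpha_{ij}|.\qedhere
\]
\end{proof}

\begin{construction}[The Cone on a Family]
For a space $S$, let $\cone S$ be the union of the open subspace $S\times[1,\infty)$ and a vertex $o$, where the open sets $\cone_\lambda S=(S\times(\lambda,\infty))\cup\{o\}$ form a neighborhood basis of $o$.

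Fix $B$, whose balls have centers $z_i$ and radii $r_i$. Choose $r$ larger than every $r_i+r_j$, and choose $\delta$ as in Lemma \ref{lem.dilate}. Given $(S,L,\sigma)\in\cJ_B$, put $x_i=\sigma_i+z_i$ and $\alpha_{ij}=d(x_i,x_j)$. For $i\neq j$ we have $|\alpha_{ij}|>r_i+r_j$, and hence
\begin{equation}\label{eq.apart}
|\alpha^\lambda_{ij}|>\lambda(r_i+r_j).
\end{equation}
So the formulas $(s,\lambda)\mapsto\alpha(s)^\lambda$ and $o\mapsto\alpha_\infty$ define a continuous map $\cone S\to R_I$. By Lemma \ref{lem.coord} it classifies a family $L'$ with generating sections $x'_i$.

Over $S\times[1,\infty)$, the same lemma identifies $L'$ with the open subfamily of $L\times[1,\infty)$ generated by the sections $x_i+\delta_i(\alpha,\lambda)$. Glue $L'$ to $L\times[1,\infty)$ along this open set, and call the result $\cone L$. It is a $\cone S$-family, since any two points of a fiber lie together in one of the two open pieces. If $\sigma$ generates $L$, as it always does in the nonunital case, then $\cone L=L'$. By \eqref{eq.apart}, the sections $x_i'-z_i$ define a section $\cone\sigma$ of $\Conf_B(\cone L)$.

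This defines an endofunctor $\cone$ of $\cJ_B$. The restriction of $(\cone L,\cone\sigma)$ to $S\times\{1\}$ is $(L,\sigma)$, and its restriction to $o$ is the object of $\cJ_B$ underlying $\xi_b$.
\end{construction}

\begin{proposition}\label{prop.cone}
The functor $\cone$ lifts to an endofunctor of $\Pt(Y_b)$, with natural maps $\xi\to\cone\xi\leftarrow\xi_b$ lying over the inclusions of $S\times\{1\}$ and $o$. Moreover:
\begin{itemize}
\item[$(1)$] In $\Pt(X)$, the restriction of $\cone\xi$ to $S\times[1,\infty)$ is equivalent to $\xi\times[1,\infty)$.
\item[$(2)$] There is a morphism $\cone\xi_b\to\xi_b$.
\item[$(3)$] If $\sG$ is a homotopy invariant lax sheaf on $X$, then $\sG(\cone\xi)\to\sG(\cone\xi|_{\cone_\lambda S})$ is an equivalence for all $\lambda\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
By the two parts of Lemma \ref{lem.ext}, the natural restriction $\Ext(\cone L,\cone\sigma)\to\Ext(L,\sigma)$ is an equivalence. Its inverse gives the lift, together with the map $\xi\to\cone\xi$. Restricting to $o$ gives the other map, because tight $b$-markings form a contractible space.

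Assertion $(1)$ follows from Lemma \ref{lem.ext}$(2)$. The object of $\cJ_B$ underlying $\cone\xi_b$ is constant, and its space $\Ext$ is contractible. So $\cone\xi_b$ is a pullback of $\xi_b$, which gives $(2)$.

For $(3)$, cover $\cone S$ by $\cone_\lambda S$ and $S\times[1,\infty)$. By $(1)$, the map in question is a base change of $\sG(\xi\times[1,\infty))\to\sG(\xi\times(\lambda,\infty))$, which is an equivalence.
\end{proof}

\begin{proposition}\label{prop.local}
Let $\xi=(L,e)\in X(S)$, and suppose that $L$ is generated by finitely many sections near $s$. Then near $s$, the object $\xi$ is a pullback of a cone $\cone\zeta$. Here the family underlying $\zeta$ is generated by finitely many sections, and each of its fibers has fewer components than $L_s$.
\end{proposition}

\begin{proof}
Put $I=\pi_0L_s$, and let $B$ consist of unit balls centered at the origin. Choose a local section $\sigma_i$ through each component of $L_s$. After shrinking $S$, these generate $L$, they define a section $\sigma$ of $\Conf_B(L)$, and $e(\sigma)$ is equivalent to a constant $\mu$. So $\xi$ lifts to $\Pt(Y_b)$, where $b=(B,\mu)$.

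Let $\alpha:S\to R_I$ classify $(L,\sigma)$, and let $T\subseteq S$ be the open set where $m(\alpha)<\infty$. The fibers over $T$ have fewer than $|I|$ components. Define $g:S\to\cone T$ by sending $S\setminus T$ to $o$, and by
\[
g(t)=\big(t,\ \max\{1,\ m(\alpha(t))/2r\}\big)\qquad(t\in T).
\]
It is continuous, since $g^{-1}(\cone_\lambda T)$ is the open set where $m(\alpha)>2\lambda r$. By Lemma \ref{lem.dilate}$(1)$, the composite $S\to\cone T\to R_I$ is $\alpha$. So $g$ pulls back the cone on $(L,\sigma)|_T$ to $(L,\sigma)$. Consider
\[
\Ext\big(\cone(L|_T),\cone(\sigma|_T)\big)\xrightarrow{g^*}\Ext(L,\sigma)\to\Ext(L|_T,\sigma|_T).
\]
The second map and the composite are equivalences by Lemma \ref{lem.ext}, so $g^*$ is an equivalence. Thus $\xi$ is a pullback of an object of $\Pt(Y_b)$ lying over the cone on $(L,\sigma)|_T$. Any such object is the cone on its restriction $\zeta$ to $T\times\{1\}$.
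\end{proof}

\subsection{Evaluation at Points}

Equivalences of $\cC$-valued sheaves on a space cannot in general be detected on stalks. On $X$ they can.

\begin{proposition}\label{prop.conservative}
Let $\varphi:\sF\to\sF'$ be a map in $\Shv_{\cC}(X)$ which is an equivalence at every point of $X$. Then $\varphi$ is an equivalence.
\end{proposition}

\begin{proof}
We must show that $\varphi_\xi:\sF_\xi\to\sF'_\xi$ is an equivalence for each $\xi=(L,e)\in X(S)$. This property of $\xi$ is local on $S$ and stable under pullback.

First suppose that $L$ is generated by finitely many sections. We use induction on an integer $k$ such that all fibers have fewer than $k$ components. For $k=0$, the space $S$ is empty. For the inductive step, Proposition \ref{prop.local} reduces us to a cone $\cone\zeta$ over $\cone T$ for which $\varphi_\zeta$ is an equivalence. By Proposition \ref{prop.cone}$(1)$, $\varphi_{\cone\zeta}$ is an equivalence away from $o$. By Proposition \ref{prop.cone}$(3)$, the sections of either sheaf over $\cone_\lambda T$ agree with its stalk at $o$, so $\varphi$ is an equivalence on these as well. Every open set containing $o$ is the union of some $\cone_\lambda T$ and an open set not containing $o$. The sheaf condition for this cover completes the induction. This proves the proposition in the nonunital case.

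In the unital case, let $L$ be arbitrary. Let $\widehat S$ be the set of pairs $(s,J)$ with $s\in S$ and $J\subseteq\pi_0L_s$. Given an open set $U\subseteq S$ and a finite, possibly empty, collection $\tau$ of sections of $L$ over $U$, put
\[
O(U,\tau)=\{(s,J): s\in U,\ [\tau(s)]\subseteq J\},
\]
where $[\tau(s)]$ is the set of components of $L_s$ met by $\tau$. These sets are closed under finite intersections, and we take them as a basis for a topology. Let $\widehat L\subseteq\widehat S\times_SL$ be the open subfamily whose fiber over $(s,J)$ consists of the components in $J$. Composing $\Conf_\bullet(\widehat L)\to\Conf_\bullet(L)$ with $e$ gives an object $\widehat\xi\in X(\widehat S)$. Its pullback along the continuous map $s\mapsto(s,\pi_0L_s)$ is $\xi$. So it suffices to show that $\varphi_{\widehat\xi}$ is an equivalence. As the basis is closed under finite intersections, we may check this on sections over each $O=O(U,\tau)$.

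The map $i:U\to O$ given by $s\mapsto(s,[\tau(s)])$ is continuous, since the locus where two sections lie in the same orbit is open. Let $\pi:O\to U$ be the projection. For $U'\subseteq U$ open, $\pi^{-1}(U')$ is the smallest open set containing $i(U')$. Hence $i^*\simeq\pi_*$, and $\sF(\widehat\xi|_O)\simeq\sF(i^*\widehat\xi)$. The same holds for $\sF'$. Since $i^*\widehat L$ is generated by $\tau$, the first part of the proof applies.
\end{proof}

From now on, limits over large $\infty$-categories are formed in the $\infty$-category $\widehat{\cC}\supseteq\cC$ of presheaves of large spaces on $\cC$.

\begin{remark}\label{rem.slot}
Let $\sF$ be a sheaf on $X$. If we fix all variables but one in $\sF(\otimes_\theta(\xi_1,\dots,\xi_k))$, we obtain a homotopy invariant lax sheaf on $X$. This is because $\otimes_\theta$ lies over the product of topological spaces, and $\sF$ is a homotopy invariant lax sheaf.
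\end{remark}

\begin{proposition}\label{prop.eval}
Let $\sF\in\Shv_{\cC}(X)$, $\theta\in\cO(k)$ and $b_1,\dots,b_k\in\cD_M$. Then the evaluation map
\[
\varprojlim_{(\xi_i)\in\prod_i\Pt(Y_{b_i})^{\op}}\sF(\otimes_\theta(\xi_1,\dots,\xi_k))\longrightarrow\sF(\otimes_\theta(\xi_{b_1},\dots,\xi_{b_k}))
\]
is an equivalence.
\end{proposition}

\begin{proof}
Put $\cJ=\prod_i\Pt(Y_{b_i})$ and $j_0=(\xi_{b_i})_i$, and let $H:\cJ^{\op}\to\cC$ be the diagram in the statement. Taking cones in each factor gives an endofunctor $\cone$ of $\cJ$, with natural maps $j\to\cone j\leftarrow j_0$. In particular, $\cJ$ is weakly contractible.

Let $j$ lie over $(S_i)_i$. Then $H(\cone j)$ is the object of global sections of a sheaf on $\prod_i\cone S_i$. By Remark \ref{rem.slot} and Proposition \ref{prop.cone}$(3)$, applied in each variable, it is unchanged by restriction to $\prod_i\cone_\lambda S_i$. These sets form a neighborhood basis of $(o,\dots,o)$, where the stalk is $H(j_0)$. So $H$ inverts the vertex map $j_0\to\cone j$. It follows that $H\cone$ is a constant diagram, and that $\varprojlim H\cone\to H(\cone j_0)$ is an equivalence.

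By Proposition \ref{prop.cone}$(2)$ there is a map $\cone j_0\to j_0$. Its composite with either of our two maps $j_0\to\cone j_0$ is an equivalence, so $H$ inverts both. Now consider
\[
\varprojlim H\xrightarrow{f}\varprojlim H\cone\xrightarrow{g}\varprojlim H\xrightarrow{\mathrm{ev}}H(j_0),
\]
where $f$ is restriction along $\cone$ and $g$ is induced by $\id\to\cone$. We have $gf\simeq\id$. The map $\mathrm{ev}\circ g$ is the composite equivalence $\varprojlim H\cone\to H(\cone j_0)\to H(j_0)$. So $g$ has both a right and a left inverse, and $\mathrm{ev}$ is an equivalence.
\end{proof}

\subsection{The Proof of Theorem \ref{thm.B}}

For a functor $\sG:\cP\to\cC$, let $\rho\sG:\cD_M\to\widehat{\cC}$ be the right Kan extension of $p^*\sG$ along $q$. Since $q$ is a Cartesian fibration, $\rho\sG(b)$ is the limit of $\sG$ over $\Pt(Y_b)^{\op}$. Equivalently, for $C\in\cC$,
\begin{equation}\label{eq.rho}
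\Map(C,\rho\sG(b))\simeq\Map\big(Y_b,\Map(C,\sG)\big).
\end{equation}
The case $k=1$ of Proposition \ref{prop.eval} gives:

\begin{corollary}\label{cor.rho}
If $\sF$ is a sheaf on $X$, then $\rho\sF(b)\simeq\sF(\xi_b)$. Hence $\rho\sF$ takes values in $\cC$ and inverts $W$. A map $q^*A\to p^*\sF$ corresponds to an equivalence $A\to\rho\sF$ if and only if it is an equivalence on tight markings.
\end{corollary}

Theorem \ref{thm.B} is the first assertion of the following statement.

\begin{theorem}\label{thm.classify}
The functor $\rho:\Shv_{\cC}(X)\to\Fun(\cE_M,\cC)$ is an equivalence. Moreover, if $\sF$ is a sheaf and $\sG$ is a homotopy invariant lax sheaf, then $\Map(\sF,\sG)\to\Map(\rho\sF,\rho\sG)$ is an equivalence.
\end{theorem}

\begin{proof}
The pullback of $Y_b$ along $(L,e)\in X(S)$ is $\Conf_B(L)\times_{M(B)}\{\mu\}$. By Lemma \ref{lem.shape}, $Y_b$ has a shape $h^b\in\Shv_{\cS}(X)$, contravariant in $b$, whose value at a point $(L,e)$ is
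\begin{equation}\label{eq.stalk}
h^b(L,e)\simeq\Sing\Conf_B(L)\times_{M(B)}\{\mu\}.
\end{equation}
By \eqref{eq.rho}, $h^b$ corepresents $\sF\mapsto\rho\sF(b)$ on $\Shv_{\cS}(X)$. By Corollary \ref{cor.rho}, the functor $b\mapsto h^b$ therefore inverts $W$, and so factors through $\cE_M^{\op}$. For homotopy invariant $\sG$, formula \eqref{eq.rho} gives $\Map(C,\rho\sG(b))\simeq\Map(h^b\otimes C,\sG)$. In particular, $\rho\sG$ inverts $W$.

For $A:\cE_M\to\cC$, define a sheaf
\[
\Lambda A=\int^{b\in\cE_M}h^b\otimes A(b).
\]
For every homotopy invariant $\sG$ we obtain
\begin{equation}\label{eq.adj}
\Map(\Lambda A,\sG)\simeq\int_{b\in\cE_M}\Map(A(b),\rho\sG(b))\simeq\Map(A,\rho\sG).
\end{equation}
In particular, $\Lambda$ is left adjoint to $\rho$ on sheaves. The unit of this adjunction at $b'=(B',\mu')$ is the map
\[
A(b')\to(\Lambda A)(\xi_{b'})\simeq\int^{b\in\cE_M}h^b(\xi_{b'})\otimes A(b)
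\]
determined by the image of the tight marking in $h^{b'}(\xi_{b'})$. By \eqref{eq.stalk} and Lemma \ref{lem.rep}, the presheaf $b\mapsto h^b(\xi_{b'})$ is
\[
(B,\mu)\mapsto\Map_{\cE}(B,B')\times_{M(B)}\{\mu\}\simeq\Map_{\cE_M}(b,b'),
\]
and the tight marking corresponds to $\id_{b'}$. So the unit is an equivalence, by the Yoneda lemma.

Every point of $X$ is some $\xi_b$, so $\rho$ is conservative on sheaves by Proposition \ref{prop.conservative}. Hence $\Lambda$ and $\rho$ are inverse equivalences. The second assertion now follows from \eqref{eq.adj}.
\end{proof}

\begin{corollary}\label{cor.key}
Let $\sF$ be a sheaf on $X$, and let $u:q^*A\to p^*\sF$ be an equivalence on tight markings. Let $\Phi:\cC\to\cC$ preserve filtered colimits, and let $\sG$ be a homotopy invariant lax sheaf. Then $u$ induces an equivalence
\[
\Map_{\Fun(\cP,\cC)}(\Phi\sF,\sG)\to\Map_{\Fun(\Mark,\cC)}(q^*\Phi A,p^*\sG).
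\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop.coeff}, $\sF'=a(\Phi\sF)$ is a sheaf. It agrees with $\Phi\sF$ at points, so $\Phi A\simeq\rho\sF'$ by Corollary \ref{cor.rho}. The map in question is therefore $\Map(\sF',\sG)\to\Map(\rho\sF',\rho\sG)$, and Theorem \ref{thm.classify} applies.
\end{proof}

\section{Factorizable Sheaves and \texorpdfstring{$\EE_n$}{En}-Algebras}

We now bring in the monoidal structures and prove Theorems \ref{thm.C} and \ref{thm.D}.

\subsection{The Main Theorem}

\begin{definition}\label{def.fact}
Let $\cC$ be a presentable $\infty$-category with an $\cO$-monoidal structure. A \emph{weakly factorizable sheaf} on $X$ is a lax $\cO$-monoidal functor $\sF:\Pt(X)^{\op}\to\cC$ whose underlying functor is a sheaf. It is \emph{factorizable} if the map
\[
\otimes_\theta(\sF(\xi_1),\dots,\sF(\xi_k))\to\sF(\otimes_\theta(\xi_1,\dots,\xi_k))
\]
is an equivalence for all $\theta\in\cO(k)$ and all points $\xi_1,\dots,\xi_k$ of $X$. In the unital case this includes $k=0$. Factorizable sheaves form an $\infty$-category $\Shv^{\fact}_{\cC}(X)$.
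\end{definition}

By Theorem \ref{thm.A}, for $X=\Broken_{\RR}$ this is \cite[Definition 5.1.7]{LT}.

\begin{theorem}\label{thm.precise}
Suppose that each $\otimes_\theta$ on $\cC$ preserves filtered colimits in each variable. Then $\rho$ lifts to an equivalence from weakly factorizable sheaves on $X$ to lax $\cO$-monoidal functors $\cE_M\to\cC$. Under this equivalence, factorizable sheaves correspond to $\cO$-monoidal functors.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.C} from Theorem \ref{thm.precise}]
Let $\cO'$ be the little $n$-disks operad, unital or nonunital according to the case. Its $\cO$-monoidal envelope $\Env_{\cO}(\cO')$ has the property that $\cO$-monoidal functors $\Env_{\cO}(\cO')\to\cC$ are $\cO'$-algebras in $\cC$ \cite[Proposition 2.2.4.9]{HA}. It suffices to identify this envelope with $\cE_M$. In case $(i)$ of Notation \ref{not.OM}, both are $\cE$.

In case $(ii)$, we have $\cO=\cO'$ and $\cE_M=\cE_{/\mathbf B}$. The $\cO$-algebra $\mathbf B\in\cE$ lifts to a final object of $\cE_M$, and so induces an $\cO$-monoidal functor $\Env_{\cO}(\cO)\to\cE_M$. The source is the $\infty$-category of active morphisms to $\langle1\rangle$ in $\cO^\otimes$, and its map to $\cE$ takes such a morphism to its domain. So our functor is a map of right fibrations over $\cE$ which preserves final objects. It is therefore an equivalence.

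In both cases, the object underlying the algebra attached to $\sF$ is the value of $\rho\sF$ on one ball. This is $\sF(V)$ by Corollary \ref{cor.rho}.
\end{proof}

\subsection{The Proof of Theorem \ref{thm.precise}}\label{sec.bigproof}

We use Day convolution in its operadic form \cite[\S2.2.6]{HA}, which needs no hypothesis on colimits. For $\cO$-monoidal $\infty$-categories $\cK$ and $\cC$, there is an $\infty$-operad $\Fun(\cK,\cC)^\otimes$ over $\cO$, functorial for $\cO$-monoidal functors in both variables. Its objects are the functors $\cK\to\cC$, and its $\cO$-algebras are the lax $\cO$-monoidal functors. Its space of operations from $(F_1,\dots,F_k)$ to $F$ over $\theta\in\cO(k)$ is
\[
\Map_{\Fun(\cK^k,\cC)}(\boxtimes_iF_i,\ F\circ\otimes_\theta),\qquad\text{where }\boxtimes_iF_i=\otimes_\theta\circ\textstyle\prod_iF_i.
\]

Give $\Fun(\Delta^1,\cC)$ the pointwise $\cO$-monoidal structure. The objects of the $\infty$-operad
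\[
\Fun(\cD_M,\cC)^\otimes\underset{\Fun(\Mark,\cC)^\otimes}{\times}\Fun(\Mark,\Fun(\Delta^1,\cC))^\otimes\underset{\Fun(\Mark,\cC)^\otimes}{\times}\Fun(\cP,\cC)^\otimes
\]
are triples $(A,\sF,u:q^*A\to p^*\sF)$. Let $\cQ^\otimes$ be the full suboperad on those triples for which $\sF$ is a sheaf and $u$ is an equivalence on tight markings.

\begin{proposition}\label{prop.operads}
The two outer projections identify $\cQ^\otimes$ with the full suboperad of $\Fun(\cD_M,\cC)^\otimes$ on the functors inverting $W$, and with the full suboperad of $\Fun(\cP,\cC)^\otimes$ on the sheaves.
\end{proposition}

\begin{proof}
The projections have these essential images by Corollary \ref{cor.rho} and Theorem \ref{thm.classify}. The space of operations from $(A_i,\sF_i,u_i)_{1\leq i\leq k}$ to $(A,\sF,u)$ over $\theta$ is the fiber product of the two maps
\begin{align*}
\psi&:\Map(\boxtimes_iA_i,\ A\circ\otimes_\theta)\to\Map(\boxtimes_iq^*A_i,\ p^*\sF\circ\otimes_\theta),\\
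\psi'&:\Map(\boxtimes_i\sF_i,\ \sF\circ\otimes_\theta)\to\Map(\boxtimes_iq^*A_i,\ p^*\sF\circ\otimes_\theta).
\end{align*}
It suffices to show that both are equivalences.

The map $\psi$ is given by composition with the map from $A\circ\otimes_\theta$ to the right Kan extension of $p^*\sF\circ\otimes_\theta$ along the Cartesian fibration $\Mark^k\to\cD_M^k$. By Proposition \ref{prop.eval}, the value of this Kan extension at $(b_1,\dots,b_k)$ is $\sF(\otimes_\theta(\xi_{b_1},\dots,\xi_{b_k}))$. The map to it from $A(\otimes_\theta(b_1,\dots,b_k))$ is the value of $u$ on a product of tight markings. That product is tight, so $\psi$ is an equivalence.

To treat $\psi'$, we replace $\cP$ by $\Mark$ and $\sF_i$ by $q^*A_i$ one variable at a time. This factors $\psi'$ into $k$ maps. Write each mapping space as an end over the variables other than the $i$th. The $i$th map then becomes a limit of maps of the form
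\[
\Map_{\Fun(\cP,\cC)}(\Phi\sF_i,\sG)\to\Map_{\Fun(\Mark,\cC)}(q^*\Phi A_i,p^*\sG),
\]
where
\[
\Phi=\otimes_\theta(C_1,\dots,-,\dots,C_k),\qquad\sG=\sF(\otimes_\theta(\xi_1,\dots,-,\dots,\xi_k))
\]
for fixed objects $C_j\in\cC$ and $\xi_j\in\cP$. The functor $\Phi$ preserves filtered colimits by hypothesis, and $\sG$ is a homotopy invariant lax sheaf by Remark \ref{rem.slot}. So these maps are equivalences by Corollary \ref{cor.key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.precise}]
Each functor $\cD_M^k\to\cE_M^k$ is a localization. So $\Fun(\cE_M,\cC)^\otimes$ is the full suboperad of $\Fun(\cD_M,\cC)^\otimes$ on the functors inverting $W$. Taking $\cO$-algebras in Proposition \ref{prop.operads} gives the first assertion.

An $\cO$-algebra in $\cQ^\otimes$ consists of lax $\cO$-monoidal functors $A$ and $\sF$ and an $\cO$-monoidal transformation $u$. Evaluating $u$ on tight markings identifies the structure map of $A$ at $(b_1,\dots,b_k)$ with the structure map of $\sF$ at $(\xi_{b_1},\dots,\xi_{b_k})$. Every point of $X$ is some $\xi_b$, and $\cD_M\to\cE_M$ is essentially surjective. So $\sF$ is factorizable exactly when the functor on $\cE_M$ is $\cO$-monoidal.
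\end{proof}

\subsection{The Proof of Theorem \ref{thm.D}}

Let $K$ be a field, and let $\cC$ be the category of pairs of $K$-vector spaces. It is compactly generated. Define the tensor product of a finite collection of objects by
\[
\bigotimes_{i\in I}(P_i,Q_i)=\Big(\bigoplus_iP_i,\ \ \bigoplus_iQ_i\ \oplus\bigoplus_{\{i,j\}}P_i^{\NN}\otimes_KP_j^{\NN}\Big),
\]
where the last sum runs over the two-element subsets of $I$. The functor $P\mapsto P^{\NN}$ is additive, so regrouping summands makes this a symmetric monoidal structure with unit $(0,0)$. It preserves $\aleph_1$-filtered colimits in each variable, because these commute with countable products.

Addition makes $A=(K,0)$ a commutative algebra in $\cC$, and hence a unital or nonunital $\EE_n$-algebra for every $n$. We show that on none of the four stacks is there a factorizable sheaf $\sF$ with $\sF(V)\cong A$.

Suppose that there is one, and fix $\theta\in\cO(2)$. Let $\xi$ be the point of $X$ given by $V$, and let $\xi_S$ be its pullback to the one-point compactification $S=\NN\cup\{\infty\}$. For a vector space $P$, write $C(S,P)$ for the space of locally constant functions $S\to P$. Since $\sF$ is a sheaf, its pullbacks along $\xi_S$ and $\otimes_\theta(\xi_S,\xi)$ are constant sheaves on $S$. Their values are $A$ and $\sF(\otimes_\theta(\xi,\xi))\cong A\otimes A$. So the second component of the structure map $\sF(\xi_S)\otimes\sF(\xi)\to\sF(\otimes_\theta(\xi_S,\xi))$ is a linear map
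\[
\chi:C(S,K)^{\NN}\otimes_KK^{\NN}\to C(S,\ K^{\NN}\otimes_KK^{\NN}).
\]
By naturality, $\chi$ commutes with evaluation at each point of $S$.

Let $f\in C(S,K)^{\NN}$ be the sequence whose $l$th term is the indicator function of $\{l\}$, and let $w\in K^{\NN}$ be nonzero. The value of $\chi(f\otimes w)$ at $l\in\NN$ is then $\varepsilon_l\otimes w$, where $\varepsilon_l\in K^{\NN}$ is the $l$th coordinate vector. These values are pairwise distinct, so $\chi(f\otimes w)$ is not locally constant at $\infty$. This is a contradiction. \qed

\end{document}
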